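\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Bohr recurrence of non-lacunary semigroups]{A short proof of Bohr recurrence and density for non-lacunary semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis, Host, and Kra showed that $\{k!\,2^m3^n\colon k,m,n\in\N\}$ is a set of Bohr recurrence, as is its image under any non-constant integer polynomial vanishing at $0$. Their proof applies Furstenberg's Diophantine theorem inside an induction on the dimension. We give a short proof that uses neither: it compares a minimal subset of the circle with a single translate of itself. A further lemma on real polynomials gives their density theorem, and with it the density theorems of Furstenberg and Weyl.
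\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Recurrence for rotations}
A basic problem in topological dynamics is to decide which sets of integers contain return times for every system in a given class. For the rotations of finite dimensional tori this is a question in Diophantine approximation. Let $\T=\R/\Z$, and let $\norm{t}$ be the distance from $t$ to the nearest integer.

\begin{definition}
We call $R\subset\Z$ a \emph{set of Bohr recurrence} if, given finitely many reals $\alpha_1,\dots,\alpha_d$ and $\ve>0$, some non-zero $r\in R$ satisfies $\max_i\norm{r\alpha_i}\leq\ve$.
\end{definition}

Katznelson~\cite{K} asked whether such sets are recurrent for all minimal systems. They are recurrent for nilsystems, by a result of Host, Kra, and Maass~\cite{HKM}.

\subsection{Non-lacunary semigroups}
Integers $p,q\geq2$ are \emph{multiplicatively independent} when $\log p/\log q$ is irrational, and a multiplicative semigroup $\Sigma\subset\N$ containing such a pair is called \emph{non-lacunary}. The standard example, $\{2^m3^n\colon m,n\in\N\}$, fails to be recurrent for the rotation by $1/5$, and even for some weakly mixing systems~\cite{L}. Frantzikinakis, Host, and Kra proved that, for rotations, it is enough to repair the lack of divisibility.

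\begin{theorem}[{\cite[Theorem~1]{FHK}}]\label{T:linear}
If $p$ and $q$ are multiplicatively independent, then $\{k!\,p^mq^n\colon k,m,n\in\N\}$ is a set of Bohr recurrence.
\end{theorem}

This is the case $P(t)=t$, $K=\{k!\colon k\in\N\}$, $\Sigma=\{p^mq^n\colon m,n\in\N\}$ of their general result.

\begin{theorem}[{\cite[Theorem~2]{FHK}}]\label{T:main}
Suppose that $\Sigma$ is a non-lacunary semigroup, that every positive integer divides some element of $K\subset\N$, and that $P\in\Z[t]$ is non-constant with $P(0)=0$. Then $\{P(ks)\colon k\in K,\ s\in\Sigma\}$ is a set of Bohr recurrence.
\end{theorem}

The purpose of this note is to give a simpler, self-contained proof. It uses only the existence of minimal sets and the density of an irrational rotation of the circle.

As in~\cite{FHK}, we deduce Theorem~\ref{T:main} from the presence of a rational point in an orbit closure. In~\cite{FHK} that point is found one coordinate at a time. Each step passes to a fiber, shrinks the semigroup, keeps track of denominators, and invokes Furstenberg's theorem~\cite[Theorem~IV.1]{F} that $\Sigma\alpha$ is dense in $\T$ for irrational $\alpha$. The elementary proof of the latter by Boshernitzan~\cite{Bos} (see also~\cite[Section~4]{Man}) contains a second induction. For each $\delta>0$, it passes to a subsemigroup fixing a $\delta$-dense set of rationals, and fits a translate of that set into the invariant set point by point.

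Both inductions can be dropped. The coordinate projections of a minimal set are minimal, so all coordinates are handled at once. On the circle, we first divide a minimal set by its translation symmetries, after which \emph{one} non-zero fixed point of the semigroup forces it to be finite. The semigroup is therefore shrunk only once, at the outset.

Several ingredients are classical. Lemma~\ref{L:ratio}, its application to the difference set of a minimal set, and the use of rationals fixed by a subsemigroup are all due to Furstenberg~\cite[Part~IV]{F}. The statement of Proposition~\ref{P:finite} is not new either. It follows from Furstenberg's theorem, and Berend~\cite{Ber} determined in general when the minimal sets of a commutative semigroup of toral endomorphisms consist of torsion points; see also~\cite[Section~3]{GK}. Our contribution is the proof, and in particular the reduction to one fixed point, which we have not seen elsewhere.

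\subsection{Density of polynomial values}
The same proposition leads quickly to the remaining theorem of~\cite{FHK}, which, as noted there, is also a consequence of~\cite[Theorem~1.2]{Kra}.

\begin{theorem}[{\cite[Theorem~3]{FHK}}]\label{T:dense}
If $\Sigma$ is a non-lacunary semigroup and $P\in\R[t]$ has an irrational coefficient other than its constant term, then $P(\Sigma)$ is dense in $\T$.
\end{theorem}

We follow~\cite{Kra,FHK} in working near a rational point of an orbit closure. From there, the argument of~\cite{FHK} uses a weighted quasi-norm, a set of limiting directions, and Weyl's equidistribution theorem to produce a circle in that orbit closure. We replace all of this by following a single real polynomial until it first takes the desired value (Lemma~\ref{L:sweep}).

\subsection{Notation and conventions}\label{SS:notation}
We write $\N=\{1,2,\dots\}$, and use the same symbol for a real number and its class in $\T$. If $\Sigma$ is a non-lacunary semigroup and $\ell\in\N$, then $\Sigma^\ell:=\{s^\ell\colon s\in\Sigma\}$ is a non-lacunary subsemigroup of $\Sigma$.

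Let a semigroup act by continuous maps on a compact metric space. A set is \emph{invariant} if each of these maps sends it into itself, and \emph{minimal} if it is minimal for inclusion among non-empty closed invariant sets. We use three standard facts:
\begin{itemize}
\item every orbit closure contains a minimal set (Zorn's lemma);
\item two distinct minimal sets are disjoint (consider their intersection);
\item a continuous equivariant image of a minimal set is minimal (take preimages).
\end{itemize}

Theorems~\ref{T:main} and~\ref{T:dense} only become stronger when $\Sigma$ is made smaller. Take multiplicatively independent $p,q\in\Sigma$, put $N:=pq+1$, and replace $\Sigma$ by the semigroup generated by $p^{\varphi(N)}$ and $q^{\varphi(N)}$. By Euler's theorem, we may thus assume in both proofs that
\begin{equation}\label{E:N}
\Sigma\subset 1+N\Z\quad\text{for some integer } N\geq2.
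\end{equation}
In other words, $\Sigma$ fixes the non-zero point $1/N$ of $\T$.

\section{Finiteness of minimal sets}

Non-lacunarity enters through the following form of~\cite[Lemma~IV.1]{F}. We include the usual proof.

\begin{lemma}\label{L:ratio}
If $\Sigma$ is a non-lacunary semigroup and $T_n\to+\infty$, then there are $s_n\in\Sigma$ with $s_n/T_n\to1$.
\end{lemma}

\begin{proof}
Let $p,q\in\Sigma$ be multiplicatively independent and let $\delta>0$. For some $L\in\N$, the numbers $b\log q$ with $1\leq b\leq L$ are $\delta$-dense modulo $\log p$. So for every $T>0$ there are integers $a$ and $1\leq b\leq L$ with $|\log T-\log(p^aq^b)|\leq\delta$. If $T>e^\delta q^L$, then $a\geq1$ and $p^aq^b\in\Sigma$. Hence the distance from $\log T$ to $\log\Sigma$ tends to $0$ as $T\to\infty$.
\end{proof}

\begin{proposition}\label{P:finite}
Let $\Sigma$ be a non-lacunary semigroup satisfying~\eqref{E:N}, let $\ell_1,\dots,\ell_d\in\N$, and let $\Sigma$ act on $\T^d$ by
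$$
s*x:=(s^{\ell_1}x_1,\dots,s^{\ell_d}x_d).
$$
Then every minimal set is finite, and its points have rational coordinates.
\end{proposition}

\begin{proof}
The $i$-th projection $Y\subset\T$ of a minimal set is minimal under multiplication by $\Gamma:=\Sigma^{\ell_i}$. It suffices to show that $Y$ is finite. Indeed, for $y\in Y$ and $s\in\Gamma$ with $s>1$ we then have $s^ay=s^by$ for some $a\neq b$, so $y$ is rational.

Since $\{0\}$ is invariant, $Y\neq\T$. Thus $Y$ misses an arc, and there is a \emph{largest} $m\in\N$ such that $Y+\frac1m=Y$. Put $Z:=mY$. Multiplication by $m$ commutes with $\Gamma$, and by~\eqref{E:N} so does translation by $\frac1N$. Hence $Z$ and $Z+\frac1N$ are both minimal. Their preimages under multiplication by $m$ are $Y$ and $Y+\frac1{mN}$, which differ by the choice of $m$. So $Z$ and $Z+\frac1N$ are distinct, and therefore disjoint:
\begin{equation}\label{E:miss}
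\tfrac1N\notin Z-Z.
\end{equation}

If $Z$ were infinite, the closed $\Gamma$-invariant set $Z-Z$ would contain positive numbers $\delta_n\to0$. Lemma~\ref{L:ratio}, with $T_n=1/(N\delta_n)$, would then give $s_n\in\Gamma$ with $s_n\delta_n\to\frac1N$, contradicting~\eqref{E:miss}. So $Z$ is finite, and so is its preimage $Y$.
\end{proof}

\section{Proof of the recurrence theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume~\eqref{E:N}, write $P(t)=c_1t+\dots+c_rt^r$, and let $\alpha_1,\dots,\alpha_d\in\R$. Let $\Sigma$ act on $\T^{dr}$ by $s*(x_{ij}):=(s^jx_{ij})$, where $1\leq i\leq d$ and $1\leq j\leq r$. The orbit closure of the point with coordinates $x_{ij}=\alpha_i$ contains a minimal set. By Proposition~\ref{P:finite}, there are therefore $s_n\in\Sigma$ and rationals $y_{ij}$ such that
$$
s_n^j\alpha_i\to y_{ij}\quad\text{in }\T,\quad\text{for all } i,j.
$$
Let $D$ be a common denominator of the $y_{ij}$, let $L\in\N$ exceed all real zeros of $P$, and choose $k\in K$ divisible by $DL$. Then $P(ks_n)\neq0$ for every $n$, and for every $i$ we have
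$$
P(ks_n)\,\alpha_i=\sum_{j=1}^r c_jk^j\,s_n^j\alpha_i\ \longrightarrow\ \sum_{j=1}^r c_jk^jy_{ij}=0\quad\text{in }\T.\qedhere
$$
\end{proof}

\begin{remark}
The convergence $P(ks_n)\alpha_i\to0$ holds, with the same $k$ and $s_n$, for all $P\in\Z[t]$ of degree at most $r$ with $P(0)=0$. This gives the version for several polynomials mentioned in~\cite[Section~1.2]{FHK}.
\end{remark}

\section{Proof of the density theorem}

\subsection{Reduction to polynomials with small coefficients}
Theorem~\ref{T:dense} follows from Proposition~\ref{P:finite} and the next statement, whose linear case is essentially \cite[Lemma~IV.2]{F}.

\begin{lemma}\label{L:sweep}
Let $\Gamma$ be a non-lacunary semigroup and $d\in\N$. Let $Q_n$ be non-zero real polynomials of degree at most $d$, with $Q_n(0)=0$, whose coefficients tend to $0$. Then for every $\theta\in(0,1)$ there are $t_n\in\Gamma$ with $Q_n(t_n)\to\theta$ in $\T$.
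\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:dense} assuming Lemma~\ref{L:sweep}]
We may assume~\eqref{E:N} and that $P(t)=c_1t+\dots+c_dt^d$. Let $\Sigma$ act on $\T^d$ by $s*x:=(sx_1,\dots,s^dx_d)$. Take a minimal set $M$ in the orbit closure of $(c_1,\dots,c_d)$, and a point $y\in M$. By Proposition~\ref{P:finite}, $M$ is finite and $y$ is rational. For $s\in\Sigma$, the set $s*M\subset M$ is closed and invariant, so $s$ permutes $M$. Thus $\Gamma:=\Sigma^h$ fixes $y$, where $h:=|M|!$. (This observation also appears in~\cite[Lemma~3.3]{GK}.)

Since $y$ lies in the orbit closure, there are $s_n\in\Sigma$ and reals $\delta_{n,j}\to0$ with
$$
c_js_n^j\equiv y_j+\delta_{n,j}\pmod 1,\qquad j=1,\dots,d.
$$
Some $c_j$ is irrational while $y_j$ is rational, so the polynomials $Q_n(t):=\sum_{j=1}^d\delta_{n,j}t^j$ are non-zero. For $t\in\Gamma$ we have $t^jy_j\equiv y_j\pmod 1$, whence
$$
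P(s_nt)\equiv y_1+\dots+y_d+Q_n(t)\pmod 1.
$$
As $s_nt\in\Sigma$, Lemma~\ref{L:sweep} shows that the closure of $P(\Sigma)$ contains $y_1+\dots+y_d+\theta$ for every $\theta\in(0,1)$. Hence it is all of $\T$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:sweep}}
The polynomial $Q_n$ vanishes at $0$ and is unbounded on $[0,\infty)$, so there is a least $T_n>0$ with $Q_n(T_n)\in\{\theta-1,\theta\}$. Then $|Q_n|\leq1$ on $[0,T_n]$. Moreover $T_n\to\infty$, because $Q_n\to0$ uniformly on bounded intervals.

The polynomials $u\mapsto Q_n(T_nu)$ are bounded by $1$ on $[0,1]$. All norms on the space of polynomials of degree at most $d$ are equivalent, so their coefficients are bounded in absolute value by a constant $C=C(d)$. By Lemma~\ref{L:ratio}, there are $t_n\in\Gamma$ with $t_n/T_n\to1$, and then
$$
|Q_n(t_n)-Q_n(T_n)|\leq C\sum_{j=1}^d\bigl|(t_n/T_n)^j-1\bigr|\longrightarrow0.
$$
Since $Q_n(T_n)\equiv\theta\pmod 1$, the lemma follows. \qed

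\end{document}
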